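\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\thref}[1]{Theorem~\ref{#1}}
\newcommand{\leref}[1]{Lemma~\ref{#1}}
\newcommand{\seref}[1]{Section~\ref{#1}}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Eset}{\mathbb{E}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
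\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[Vanishing of Hadamard's coefficients]{Vanishing of Hadamard's coefficients for the higher-order heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H_k^j(x,y)$ be Hadamard's coefficients of the equation $\partial_tv=\pm\mathcal{L}v$, where $\mathcal{L}$ is an ordinary differential operator of order $N$. Iliev proved that all but finitely many of them vanish exactly when $\mathcal{L}$ is a rational solution of the Gelfand-Dickey hierarchy decaying at infinity. We reach the same conclusion from much weaker hypotheses. It is enough that the single sequence of diagonal values $H_k^0(x,x)$ terminates. It is also enough that $H_k^0(x,y)$ vanishes for any $(N-2)^2+1$ values of $k$, whereas $(N-2)(N-3)/2$ values are not enough. One arbitrary value of $k$ suffices if and only if $N\leq 3$. We also determine the exact length of every finite expansion and show that it has no gaps: $H_k^j$ is nonzero precisely when $kN-j-1$ does not exceed the largest hook length of the $N$-core attached to $\mathcal{L}$.
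\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The small-time expansion of a heat kernel is almost always an infinite series. The operators for which it breaks off are rare, and they are closely tied to soliton equations, bispectrality and Huygens' principle. We study this phenomenon for the equation
\begin{equation}\label{1.1}
\pd_tv=\ka_N\cL v,\qquad \cL=\pd_x^N+u_{N-2}(x)\pd_x^{N-2}+\cdots+u_0(x),
\end{equation}
where $N\geq2$, $\ka_N=(-1)^{N/2+1}$ for even $N$, and $\ka_N=\pm1$ for odd $N$. Let $v_0(x-y,t)$ be the fundamental solution for $\cL=\pd_x^N$. The heat kernel of \eqref{1.1}, as defined in \cite{I21}, is the unique formal solution
\begin{equation}\label{1.2}
\cH(x,y,t)=v_0(x-y,t)+\sum_{k=1}^{\infty}\sum_{j=0}^{N-2}H_k^j(x,y)\,t^k\,\pd_x^jv_0(x-y,t)
\end{equation}
whose coefficients $H_k^j$, called Hadamard's coefficients, are smooth across the diagonal $y=x$. We call the heat kernel {\em finite} if all but finitely many of the functions $H_k^j(x,y)$ are identically zero.

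Schr\"odinger operators are well understood. Gr\"unbaum \cite{Gr} noticed that the first few decaying rational solutions of the Korteweg-de Vries equation \cite{AM,AMM} have finite heat kernels. Iliev \cite{I07} then proved that, for $N=2$, the coefficient $H_k^0$ vanishes if and only if $\cL^{2k-1}$ is the square of a differential operator; see also \cite{Ha}. Thus one coefficient detects finiteness, and the length of the expansion can be read from the spectral curve.

For arbitrary $N$, Iliev \cite[Theorem 6.1]{I21} showed that the heat kernel is finite if and only if $\cL$ comes from the sub-Grassmannian $\Gr_0^{(N)}$ of Segal and Wilson \cite{SW}. He also identified these operators with the decaying rational solutions of the Gelfand-Dickey hierarchy, and with the decaying members of Wilson's rank-one bispectral rings \cite{Wilson}. His theorem assumes that all $N-1$ sequences in \eqref{1.2} terminate as functions of two variables, and it gives only an upper estimate for the number of terms. When $N>2$, each coefficient is computed from the preceding $N-1$, so the vanishing of an isolated coefficient does not propagate in any obvious way.

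Our main results, Theorems \ref{th5.1} and \ref{th7.1}, say that each of the following conditions is by itself equivalent to the finiteness of the heat kernel, and therefore to all of the characterizations in \cite{I21}:
\begin{enumerate}
\item the diagonal values $H_k^0(x,x)$ vanish for all sufficiently large $k$;
\item the function $H_k^0(x,y)$ vanishes for more than $(N-2)^2$ values of $k$.
\end{enumerate}
Nothing is assumed about the coefficients with $j\geq1$, and the values of $k$ in (2) may be scattered arbitrarily. The choice $j=0$ is forced, since $\cL=\pd_x^N+1$ has the infinite heat kernel $e^{\ka_Nt}v_0$, in which all coefficients with $j\geq1$ are zero. For a finite heat kernel, we prove in \thref{th4.1} that
\begin{equation}\label{1.3}
H_k^j(x,y)\not\equiv0\quad\Longleftrightarrow\quad kN-j-1\leq h,
\end{equation}
where $h$ is the largest integer for which $\cL^{h/N}$ is not a differential operator.

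One would like to replace (2) by the vanishing of any one of the coefficients $H_k^0$, as for $N=2$. We prove that this can be done for $N=3$, and that it cannot be done for any $N\geq4$. More precisely, let $\nu_N$ be the largest number of coefficients $H_k^0$ which can vanish identically in an infinite heat kernel. Then
\begin{equation}\label{1.4}
\frac{(N-2)(N-3)}{2}\leq\nu_N\leq(N-2)^2,
\end{equation}
with equality on the left for $N\leq4$. We do not determine $\nu_N$ for $N\geq5$, nor do we decide whether a single sufficiently large $k$ is enough when $N\geq4$.

\seref{se2} recalls the results of \cite{I21} that we need. In \seref{se3}, we write Hadamard's coefficients as residues against explicit polynomials, and in \seref{se4} we use this to prove \eqref{1.3}. The diagonal criterion (1) is the subject of \seref{se5}. Operators with constant coefficients, which supply the lower bound in \eqref{1.4}, are treated in \seref{se6}, and criterion (2) is proved in \seref{se7}. \seref{se8} contains the sharp results for $N=3$ and $N=4$.

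\section{The heat kernel and the resolvent}\label{se2}

Unless stated otherwise, the coefficients of $\cL$ are smooth complex-valued functions on an open interval $I$, and the $H_k^j$ are regarded as functions on $I\times I$. We write $[w^n]f$ for the coefficient of $w^n$ in a series $f$, and $(a)_n=a(a+1)\cdots(a+n-1)$.

Choose a wave operator $S=1+\sum_{n\geq1}\psi_n(x)\pd_x^{-n}$ with $\cL=S\pd_x^NS^{-1}$, and put
\begin{align*}
\Psi(x,z)&=Se^{xz}=\psi(x,z)e^{xz}, & \psi(x,z)&=\sum_{n\geq0}\psi_n(x)z^{-n},\\
\Psi^*(x,z)&=(S^*)^{-1}e^{-xz}=\psi^*(x,z)e^{-xz}, & \psi^*(x,z)&=\sum_{n\geq0}\psi^*_n(x)z^{-n},
\end{align*}
where $\psi_0=\psi_0^*=1$. Then $\cL\Psi=z^N\Psi$ and $\cL^*\Psi^*=z^N\Psi^*$. If $\cL_i$ denotes the coefficient of $z^{N-i}$ in $e^{-xz}\cL e^{xz}$, the first equation amounts to the recursion
\begin{equation}\label{2.1}
N\psi_n'+\sum_{i=2}^{N}\cL_i\psi_{n+1-i}=0,\qquad n\geq1,
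\end{equation}
in which $\psi_n=0$ for $n<0$. Note that $\cL_N=\cL$ and $\cL_{N-1}=[\cL,x]$. The constants of integration are arbitrary, and they cancel in the product
\begin{equation*}
\om(x,y,z)=\psi(x,z)\psi^*(y,z)=\sum_{n\geq0}\om_n(x,y)z^{-n}.
\end{equation*}
By the standard residue identity \cite[6.2.5]{Dickey},
\begin{equation}\label{2.2}
\res_z\left[z^m\,\Psi^{(i)}(x,z)\,\Psi^{*(l)}(x,z)\right]=\res_{\pd_x}\left[\pd_x^i\cL^{m/N}(-\pd_x)^l\right],
\end{equation}
where the superscripts denote derivatives in $x$.

The link with the heat kernel is the identity \cite[Theorem 4.2]{I21}
\begin{equation}\label{2.3}
\sum_{n\geq0}\om_n(x,y)\pd_x^{-n}=1+\sum_{k,j}\frac{\ka_N^k}{N^k}H_k^j(x,y)\,\pd_x^jD_N^k,\qquad D_N=-\pd_x^{1-N}\cdot(x-y).
\end{equation}
In particular \cite[Theorem 5.1]{I21}, $H_k^0(x,x)$ is a nonzero constant multiple of
\begin{equation}\label{2.4}
\om_{kN}(x,x)=\res_{\pd_x}\cL^{k-1/N}.
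\end{equation}

We identify $\Gr_0^{(N)}$ with the set of subspaces $W\subset\Cset((z))$ such that $z^NW\subset W$ and, for some $n$,
$$z^n\Cset[[z]]\subset W\subset z^{-n}\Cset[[z]],\qquad \dim W/z^n\Cset[[z]]=n.$$
The following facts can be found in \cite{SW}. For generic $x$, the space $W$ contains a unique element $\Psi_W=(1+\sum_{i=1}^n\psi_i(x)z^{-i})e^{xz}$. Its coefficients solve an $n\times n$ linear system whose determinant is the tau-function of $W$, and they are rational in $x$. The function $\Psi_W$ is a wave function of an operator $\cL_W$ of the form \eqref{1.1}. The adjoint wave function is determined in the same way by the annihilator $W^{\perp}$ of $W$ under the pairing $\res_z[fg]$. Finally, $\cL_W^{m/N}$ is a differential operator if and only if $z^mW\subset W$.

\begin{Theorem}[{\cite[Theorem 6.1 and Lemma 6.2]{I21}}]\label{th2.1}
The following conditions are equivalent.
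\begin{enumerate}[\rm(i)]
\item The heat kernel of $\cL$ is finite.
\item $\om_n(x,y)\equiv0$ for all large $n$.
\item $\cL\cV=\cV\pd_x^N$ for a monic differential operator $\cV$ with $\ker\cV\subset\Cset[x]$.
\item $\cL=\cL_W$ for some $W\in\Gr_0^{(N)}$.
\end{enumerate}
\end{Theorem}

\section{A residue formula for Hadamard's coefficients}\label{se3}

To a pair $(k,j)$ we attach the integers
\begin{equation*}
m=kN-j-1\qquad\text{and}\qquad M=k(N-1)-j.
\end{equation*}
Thus $m$ is the $M$-th positive integer not divisible by $N$, and it determines $(k,j)$. With $\theta=z\pd_z$, we define
\begin{equation}\label{3.1}
P_m(z)=p_m(z)e^{-z}=\prod_{0<n<m,\ N\nmid n}(n-\theta)\,e^{-z}.
\end{equation}
The factor $n-\theta$ removes $z^n$ from the Taylor series, so
\begin{equation}\label{3.2}
P_m(z)\in\Cset[[z^N]]+z^m\Cset[[z]].
\end{equation}
If we apply the factors in increasing order and use
\begin{equation}\label{3.3}
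(n-\theta)\,z^ae^{-z}=\left((n-a)z^a+z^{a+1}\right)e^{-z},
\end{equation}
we find that $p_m(z)=\sum_{n=1}^{M}b_nz^{n-1}$, where $b_M=1$ and all $b_n$ are positive. The next theorem reduces for $N=2$ to the formula of \cite{I05}, in the form used in \cite{I07}.

\begin{Theorem}\label{th3.1}
For $k\in\Nset$ and $0\leq j\leq N-2$,
\begin{equation}\label{3.4}
H_k^j(x,y)=\frac{(-\ka_NN)^k}{(x-y)^m}\,\res_z\left[p_m((x-y)z)\,\om(x,y,z)\right].
\end{equation}
\end{Theorem}

\begin{proof}
Let $r=x-y\neq0$. Since $D_Ne^{rz}=-\pd_z(z^{1-N}e^{rz})$, applying \eqref{2.3} to $e^{rz}$ gives
$$\om(x,y,z)=1+\sum_{k,j}\frac{\ka_N^k}{N^k}H_k^j(x,y)\,r^{m+1}f_m(rz),\qquad f_m(z)=e^{-z}(-\pd_z\cdot z^{1-N})^k(z^je^z).$$
It remains to check that $\res_z[p_{m'}f_m]=(-1)^k\delta_{mm'}$. The Laurent polynomial $f_m$ has highest term $(-1)^kz^{-M}$, which settles the case $m'\leq m$. For $m'>m$, integration by parts gives
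$$\res_z[p_{m'}f_m]=\res_z\left[z^je^z(z^{1-N}\pd_z)^kP_{m'}(z)\right].$$
This is zero because $(z^{1-N}\pd_z)^kP_{m'}\in z^{-j}\Cset[[z]]$ by \eqref{3.2}.
\end{proof}

Consequently, $H_k^j\equiv0$ if and only if
\begin{equation}\label{3.5}
\sum_{1\leq i+l\leq M}b_{i+l}\,(x-y)^{i+l}\,\psi_i(x)\psi_l^*(y)=0.
\end{equation}
Even one such identity is very restrictive.

\begin{Corollary}\label{co3.2}
If $H_k^j\equiv0$ for one pair $(k,j)$ with $j=0$ or $k\geq2$, then $\cL$ has rational coefficients.
\end{Corollary}

\begin{proof}
The $u_i$ are differential polynomials in $\psi_1,\dots,\psi_{N-1}$, and $M\geq N-1$. So it is enough to show that $\psi_1,\dots,\psi_M$ are rational. Suppose not, and let $n\leq M$ be the least index for which $\psi_n$ is not rational. On $C^{\infty}(I)\otimes_{\Cset[x]}\Cset(x)$ there is a $\Cset(x)$-linear functional $\ell$ with $\ell(1)=0$ and $\ell(\psi_n)=1$. Fix a point $y\in I$ which is not a pole of $\ell(\psi_n),\dots,\ell(\psi_M)$, and apply $\ell$ to \eqref{3.5}. The left-hand side becomes a rational function of $x$ of the form $b_n(x-y)^n+O((x-y)^{n+1})$, which is not zero.
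\end{proof}

For $j=0$ we also need to know how $p_m$ depends on $k$. We have
\begin{equation}\label{3.6}
P_{kN-1}(z)=\frac{1}{N^{k-1}(k-1)!}\int_z^{\infty}(\zeta^N-z^N)^{k-1}\zeta^{N-2}e^{-\zeta}\,d\zeta,
\end{equation}
because both sides have the Mellin transform $\Gamma(s+kN-1)/\prod_{l=0}^{k-1}(s+lN)$. Expanding the integrand in powers of $\zeta-z$, we obtain
\begin{equation}\label{3.7}
p_{kN-1}(z)=\sum_{i\geq0}B_i(k)z^{M-1-i},\qquad B_i(k)=(k)_i\,[w^i]\,g(w)^{k-1}(1+w)^{N-2},
\end{equation}
where $M=k(N-1)$ and $g(w)=((1+w)^N-1)/(Nw)$. Note that $B_i(k)$ is a polynomial in $k$ of degree $2i$.

\section{The length of a finite heat kernel expansion}\label{se4}

For $W\in\Gr_0^{(N)}$, let $\Si_W\subset\Zset$ be the set of orders at $z=0$ of the nonzero elements of $W$, and let
\begin{equation*}
h(W)=\max(\Zset\setminus\Si_W)-\min\Si_W.
\end{equation*}
The set $\Si_W$ encodes the $N$-core partition which labels the cell of $W$. If this partition is not empty, $h(W)$ is its largest hook length; otherwise $h(W)=-1$.

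\begin{Theorem}\label{th4.1}
Let $\cL=\cL_W$ with $W\in\Gr_0^{(N)}$, and let $m=kN-j-1$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $H_k^j(x,y)\equiv0$.
\item $m>h(W)$.
\item $\cL^{n/N}$ is a differential operator for every $n\geq m$.
\end{enumerate}
In particular, exactly $h(W)-\lfloor h(W)/N\rfloor$ of Hadamard's coefficients are nonzero.
\end{Theorem}

The implication (i)$\Rightarrow$(ii) rests on a positivity lemma. Call $\Si\subset\Zset$ {\em admissible} if it is bounded below, contains all large integers, and satisfies $\Si+N\subset\Si$. For such a set and for $n_0\leq\min\Si$, put
$$\Phi_{\Si}(z)=\prod_{n\geq n_0,\ n\notin\Si}(n-\theta)\,z^{n_0}e^{-z}.$$
By \eqref{3.3}, this does not depend on $n_0$. The exponents in the Laurent series of $\Phi_\Si$ are exactly the elements of $\Si$. Taking $n_0=\min\Si$ and using \eqref{3.3} again, we see that $e^z\Phi_\Si$ is a monic Laurent polynomial whose coefficients, from that of $z^{\min\Si}$ up to the leading one, are all positive.

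\begin{Lemma}\label{le4.2}
Let $\Si$ and $\Si'$ be admissible sets with $-1\notin\Si+\Si'$, and put
$$h=-1-\min\Si-\min\Si',\qquad T_m(\Si,\Si')=(-1)^{M-1}\res_z\left[P_m(-2z)\Phi_\Si(z)\Phi_{\Si'}(z)\right].$$
Then $T_m(\Si,\Si')\geq0$ for all $m$. If $T_1(\Si,\Si')>0$, then $T_m(\Si,\Si')>0$ for all $m\leq h$.
\end{Lemma}

\begin{proof}
Let $s=\min\Si$ and $s'=\min\Si'$, and let $m^+$ be the next integer after $m$ which is not divisible by $N$. We have $P_{m^+}=(m-\theta)P_m$ and $\Phi_{\Si\setminus\{s\}}=(s-\theta)\Phi_\Si$. Since $\res_z[(\theta+1)f]=0$ for every $f$, it follows that
\begin{equation}\label{4.1}
T_{m^+}(\Si,\Si')=(h-m)\,T_m(\Si,\Si')+T_m(\Si\setminus\{s\},\Si')+T_m(\Si,\Si'\setminus\{s'\}).
\end{equation}
The two new pairs satisfy the hypotheses of the lemma. If $m>h$, then \eqref{3.2} shows that $z^{-1}$ does not occur in the product defining $T_m(\Si,\Si')$, so the first term on the right is zero. Finally, $T_1=\res_z[(e^z\Phi_\Si)(e^z\Phi_{\Si'})]\geq0$. Both assertions now follow from \eqref{4.1} by induction on $m$.
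\end{proof}

\begin{proof}[Proof of \thref{th4.1}]
Write $\Si=\Si_W$, $s=\min\Si$ and $h=h(W)$. Then
$$z^{s+h+1}\Cset[[z]]\subset W\subset z^s\Cset[[z]]\qquad\text{and}\qquad s+h\notin\Si.$$
Hence $z^nW\subset W$ for $n>h$, but not for $n=h$. This proves (ii)$\Leftrightarrow$(iii).

If $m>h$, then $P_m((x-y)z)\Psi(x,z)\in W$ by \eqref{3.2}, while $\Psi^*(y,z)\in W^\perp$. So the residue in \eqref{3.4} is zero, and (i) holds.

Now assume (i). As $c\to\infty$, the spaces $W_c=\{f(z/c):f\in W\}$ converge to the space $W_\Si$ of all series with exponents in $\Si$. Their annihilators converge to $W_{\Si'}$, where $\Si'=\{n:-1-n\notin\Si\}$. The Laurent polynomials $e^z\Phi_\Si$ and $e^z\Phi_{\Si'}$ have degree $0$, so the wave functions of $W_\Si$ are $\Phi_\Si(-xz)$ and $\Phi_{\Si'}(yz)$. The tau-function of $W_\Si$ is a nonzero multiple of a power of $x$ \cite[Section 8]{SW}. Therefore, for $x,y\neq0$, the wave functions $\Psi(cx,z/c)$ and $\Psi^*(cy,z/c)$ of $W_c$ converge to those of $W_\Si$.

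The identity \eqref{3.5} between rational functions is preserved by this rescaling. Passing to the limit at $x=-1$, $y=1$, we get $T_m(\Si,\Si')=0$. The number $h$ in \leref{le4.2} equals $h(W)$. If $m\leq h$, then $T_1(\Si,\Si')>0$, because $e^{2z}\Phi_\Si\Phi_{\Si'}$ has positive coefficients from $z^{-1-h}$ to $z^0$. This contradicts the lemma, and (ii) follows.
\end{proof}

\begin{Remark}
The proof of (ii)$\Rightarrow$(i) extends the argument given for $N=2$ in \cite{I07}. It does not use the tau-function, and thus removes the difficulty pointed out in \cite[Remark 6.3]{I21}. For $N=2$, the $p_m$ are reversed Bessel polynomials, and a recursion similar to \eqref{4.1} was used by Berg and Vignat \cite{BV} to prove that their linearization coefficients are nonnegative.
\end{Remark}

\section{Hadamard's coefficients on the diagonal}\label{se5}

\begin{Theorem}\label{th5.1}
For an operator $\cL$ of the form \eqref{1.1}, the following conditions are equivalent.
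\begin{enumerate}[\rm(i)]
\item The heat kernel is finite.
\item $H_k^0(x,x)\equiv0$ for all large $k$.
\item $\cL^{m/N}$ is a differential operator for all large $m$.
\end{enumerate}
\end{Theorem}

The main point is (ii)$\Rightarrow$(iii), which we prove first for formal coefficients. In the next two lemmas we assume that
\begin{equation}\label{5.1}
u_0,\dots,u_{N-2}\in\Cset[[x]]\qquad\text{and}\qquad\res_{\pd_x}\cL^{k-1/N}=0\quad\text{for all large }k,
\end{equation}
and we write $\Fset=\Cset((x))$.

\begin{Lemma}\label{le5.2}
If \eqref{5.1} holds, then all products $\Psi^{(i)}(x,z)\Psi^{*(l)}(x,z)$ belong to $\Fset(z)$.
\end{Lemma}

\begin{proof}
In the spirit of differential Galois theory, we characterize $\Psi\otimes\Psi^*$ by conditions defined over $\Fset(z)$. The letters $\al,\be$ denote $N$-th roots of unity, and we put $\Psi_\al=\Psi(x,\al z)$ and $\Psi^*_\al=\Psi^*(x,\al z)$. By \eqref{2.4} and \eqref{5.1},
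\begin{equation}\label{5.2}
f:=\sum_\al\Psi_\al\Psi^*_\al=N\sum_{k\geq0}\om_{kN}(x,x)z^{-kN}\in\Fset(z).
\end{equation}

{\em Step 1: the solution spaces.} Let $\Eset$ be the differential field obtained from $\Fset((z^{-1}))$ by adjoining the exponentials $e^{\al xz}$. No nonzero complex multiple of $z$ is a logarithmic derivative in $\Fset((z^{-1}))$, so the field of constants of $\Eset$ is $\Cset((z^{-1}))$. Over this field, the $\Psi_\al$ form a basis of $V=\ker(\cL-z^N)$, and the $\Psi_\al^*$ form a basis of $V^*=\ker(\cL^*-z^N)$. These spaces are paired by Lagrange's bilinear concomitant
$$\langle\phi,\phi^*\rangle=\sum_{i=0}^{N-1}\phi^{(i)}\mathcal{A}_i\phi^*,$$
where the $\mathcal{A}_i$ are differential operators over $\Fset$ and $\mathcal{A}_{N-1}=1$. By \eqref{2.2}, the series $\Psi^{(i)}\Psi^*=z^i+\cdots$ contains none of the powers $z^{-1-lN}$, $l\geq0$. Therefore
$$\sum_\al\frac{\Psi_\al^{(i)}\Psi_\al^*}{N(\al z)^{N-1}}=\delta_{i,N-1},\qquad 0\leq i\leq N-1.$$
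Multiplying by $\mathcal{A}_i\Psi_\be^*$ and summing over $i$, we find that $\langle\Psi_\al,\Psi^*_\be\rangle=N(\al z)^{N-1}\delta_{\al\be}$. So the matrix units of $\mathrm{End}(V)=V\otimes V^*$ are $E_{\al,\be}=\Psi_\al\otimes\Psi_\be^*/(N(\be z)^{N-1})$.

Define $\mu:\mathrm{End}(V)\to\Eset$ by $\mu(\phi\otimes\phi^*)=Nz^{N-1}\phi\phi^*$, and let $\cN=\ker\mu$. Then
\begin{equation}\label{5.3}
\mu(E_{\al,\be})=\be\,\Psi_\al\Psi^*_\be=\left(\be+O(z^{-1})\right)e^{(\al-\be)xz}.
\end{equation}
The endomorphism $X=\sum_\al\al^{-1}E_{\al,\al}$ has the following properties:
\begin{enumerate}[(a)]
\item its eigenvalues are all the $N$-th roots of unity;
\item $\mu(X)=f$;
\item $[X,\cN]\subset\cN$.
\end{enumerate}
For (c), note that $\cN$ is graded by $\al-\be$ in view of \eqref{5.3}, and that $\mathrm{ad}\,X$ multiplies $E_{\al,\be}$ by the complex conjugate of $\al-\be$.

{\em Step 2: properties {\rm(a)--(c)} determine $X$, even after extending the constants.} We claim that the space
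$$\cN_0=\{Y\in\cN:[Y,\cN]\subset\cN\}$$
consists of diagonal matrices. It is stable under $\mathrm{ad}\,X$, so otherwise it contains an eigenvector $Y$ of $\mathrm{ad}\,X$ with a nonzero eigenvalue. An equality $\al'-\be'=\al-\be\neq0$ between points of the unit circle forces $(\al',\be')$ to be $(\al,\be)$ or $(-\be,-\al)$. Since no matrix unit lies in $\cN$, the order $N$ must be even and, up to a factor,
$$Y=E_{\al,\be}+c(z)E_{-\be,-\al},\qquad \be\neq\pm\al.$$
The equation $\mu(Y)=0$ gives $c(z)=\be/\al+O(z^{-1})$. Replacing $z$ by $-z$ in the same equation, we see that $Y'=c(-z)E_{\be,\al}+E_{-\al,-\be}$ belongs to $\cN$. But
$$[Y,Y']=c(-z)(E_{\al,\al}-E_{\be,\be})+c(z)(E_{-\be,-\be}-E_{-\al,-\al}),$$
so $\mu([Y,Y'])=2\be(\al-\be)/\al+O(z^{-1})\neq0$. This contradicts $Y\in\cN_0$ and proves the claim.

Linear dependence over the constants is detected by Wronskians. Hence, in any differential field containing $\Eset$, the spaces $V$, $V^*$, $\cN$ and $\cN_0$ are obtained from the present ones by extension of scalars. If $X'$ satisfies (a)--(c) in such a field, then $X'-X\in\cN_0$. Thus $X'=\sum_\al\pi(\al)E_{\al,\al}$ for a permutation $\pi$ of the roots of unity. The constant term in (b) gives $\sum_\al\pi(\al)\al=N$. So $\pi(\al)\al=1$ for all $\al$, and $X'=X$.

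{\em Step 3: descent.} Suppose that $\phi=\Psi^{(i)}\Psi^{*(l)}\notin\Fset(z)$. Then $\phi\otimes1-1\otimes\phi$ is a nonzero element of the reduced differential ring $\Eset\otimes_{\Fset(z)}\Eset$, so it avoids some minimal prime ideal. In characteristic zero, minimal primes are differential ideals. We obtain two embeddings $\iota_1,\iota_2$ of $\Eset$ into one differential field which agree on $\Fset(z)$ and differ on $\phi$. By \eqref{5.2}, both $\iota_1X$ and $\iota_2X$ satisfy (a)--(c), so they coincide. The same is then true of their spectral projections $\iota_1E_{1,1}$ and $\iota_2E_{1,1}$. This gives $\iota_1\phi=\iota_2\phi$, a contradiction.
\end{proof}

Soliton solutions also satisfy the conclusion of \leref{le5.2}. We exclude them by an argument of the same kind as the trace identities of Zakharov and Faddeev \cite{ZF}.

\begin{Lemma}\label{le5.3}
If \eqref{5.1} holds, then $\cL^{m/N}$ is a differential operator for all large $m$.
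\end{Lemma}

\begin{proof}
Consider the ideal of all $D\in\Fset[z]$ such that $D\Psi^{(i)}\Psi^{*(l)}\in\Fset[z]$ for all $i,l$. It suffices to impose this for $i,l<N$, so the ideal is nonzero by \leref{le5.2}. It is stable under $\pd_x$, and hence its monic generator $D$ lies in $\Cset[z]$. The coefficients of the negative powers of $z$ in $D(z)\psi(x,z)\psi^*(y,z)$ belong to $\Cset[[x,y]]$. They vanish at $y=x$ together with all their derivatives in $y$, so they are zero.

Normalize $S$ so that $\psi^*(0,z)=1$, and set $y=0$. We see that $\cV=SD(\pd_x)$ is a monic differential operator, and $\cL^{m/N}=\cV\pd_x^m\cV^{-1}$ for all $m$. Let $U=\ker\cV\subset\Cset[[x]]$. Then $\cL^{m/N}$ is a differential operator if and only if $\pd_x^mU\subset U$. In particular, $U=\bigoplus_\la U_\la$ is the sum of the generalized eigenspaces of $\pd_x^N$, and the elements of $U_\la$ are linear combinations of monomials $x^ae^{\ga x}$ with $\ga^N=\la$. High powers of $\pd_x$ annihilate $U_0$. It is therefore enough to prove that $\pd_xU_\la\subset U_\la$ for $\la\neq0$.

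For a basis $f_1,\dots,f_n$ of $U$, put
$$\tau=\Wr(f_1,\dots,f_n),\qquad \tau_m=\sum_{i=1}^n\Wr(f_1,\dots,f_i^{(m)},\dots,f_n).$$
Let $\cV+s\dot\cV+O(s^2)$ be the monic operator of order $n$ annihilating all $f_i+sf_i^{(m)}$. Then $\dot\cV=-(\tau_m/\tau)'\pd_x^{n-1}+\cdots$. The operator $\cV\pd_x^m+\dot\cV$ annihilates $U$, so it is divisible by $\cV$ on the right. This gives the familiar formula
$$\res_{\pd_x}\cL^{m/N}=(\tau_m/\tau)'.$$
By \eqref{5.1}, the meromorphic function $\tau_{kN-1}/\tau$ is constant for all large $k$.

Choose $\eta\in\Cset\setminus\{0\}$ so that the numbers $\re(\eta\ga)$ are distinct for the distinct exponents $\ga$ occurring in $U$, and let $x=\eta\xi$ with $\xi\to\pm\infty$. For each sign, choose bases of the $U_\la$ whose dominant monomials are distinct, and let $\Gamma_\la^\pm$ be the multiset of the exponents of these monomials. The Wronskian of distinct monomials $x^{a_i}e^{\ga_ix}$ equals $e^{x\sum\ga_i}$ times a polynomial of degree exactly $\sum_ia_i-\sum_\ga\binom{n_\ga}{2}$, where $n_\ga$ is the number of $\ga_i$ equal to $\ga$. By multilinearity,
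$$\lim_{\xi\to\pm\infty}\frac{\tau_{kN-1}}{\tau}=\sum_{\la\neq0}\la^k\sum_{\ga\in\Gamma_\la^\pm}\ga^{-1}.$$
The two limits agree for all large $k$, so the inner sums agree for each $\la\neq0$. All exponents in $U_\la$ have the same modulus, and complex conjugation yields
\begin{equation}\label{5.4}
\sum_{\ga\in\Gamma_\la^+}\re(\eta\ga)=\sum_{\ga\in\Gamma_\la^-}\re(\eta\ga).
\end{equation}

For real $c$, let $\pi_c$ be the projection which deletes all monomials with $\re(\eta\ga)>c$. The number of exponents with $\re(\eta\ga)\leq c$ is $\dim(U_\la\cap\pi_cU_\la)$ in $\Gamma_\la^+$, and $\dim\pi_cU_\la$ in $\Gamma_\la^-$. The first number never exceeds the second, so \eqref{5.4} forces equality for every $c$. Thus $\pi_cU_\la\subset U_\la$, and $U_\la$ is the sum of its intersections with the spaces $\Cset[x]e^{\ga x}$. For $\ga\neq0$, the map $z\mapsto z^N$ is invertible near $\ga$, so $\pd_x$ acts on each space $\ker(\pd_x-\ga)^a$ as a polynomial in $\pd_x^N$. Hence $\pd_xU_\la\subset U_\la$.
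\end{proof}

\begin{proof}[Proof of \thref{th5.1}]
The implication (i)$\Rightarrow$(ii) is trivial.

Suppose that (ii) holds for $k\geq k_0$. In the ring $R$ of differential polynomials in $u_0,\dots,u_{N-2}$ over $\Qset$, let $\mathfrak{I}$ be the radical differential ideal generated by the $\res_{\pd_x}\cL^{k-1/N}$, $k\geq k_0$. By \eqref{2.4}, every element of $\mathfrak{I}$ vanishes on our operator. By the Ritt-Raudenbush theorem \cite[Chapter VII]{Kap}, $\mathfrak{I}$ is an intersection of finitely many prime differential ideals $\mathfrak{p}$. Each $R/\mathfrak{p}$ is a countable domain of characteristic zero, so it has a ring embedding $\iota$ into $\Cset$. The map $a\mapsto\sum_n\iota(a^{(n)})x^n/n!$ then embeds it into $\Cset[[x]]$ as a differential ring. By \leref{le5.3}, the coefficients of the negative powers of $\pd_x$ in $\cL^{m/N}$ lie in $\mathfrak{p}$ for all large $m$. They therefore lie in $\mathfrak{I}$ for all large $m$, which proves (iii).

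Suppose that (iii) holds for $m\geq m_0$. By \eqref{2.2}, the series $R_i=\Psi^{(i)}\Psi^*$ are Laurent polynomials in $z$, with poles of order at most $m_0$ at $z=0$. The formula
$$\om(x,y,z)=R_0(y,z)\exp\int_y^x\left(\frac{R_1(\xi,z)}{R_0(\xi,z)}-z\right)d\xi$$
shows that $\om$ and its derivatives in $x$ converge for large $|z|$, locally uniformly in $x$ and $y$. So $\om e^{(x-y)z}$ is the solution of $\cL\phi=z^N\phi$ with Cauchy data $R_0(y,z),\dots,R_{N-1}(y,z)$ at $x=y$. It follows that $z^{m_0}\om$ is an entire function of $z$. Thus $\om_n=0$ for $n>m_0$, and \thref{th2.1} gives (i).
\end{proof}

\begin{Remark}
The Ritt-Raudenbush theorem also shows that finitely many of the residues generate $\mathfrak{I}$. Hence for each $k_0$ there is $k_1=k_1(N,k_0)$ such that the vanishing of $H_k^0(x,x)$ for $k_0\leq k\leq k_1$ already implies finiteness. On the other hand, ``all large $k$'' cannot be replaced by ``infinitely many $k$'' in \thref{th5.1}; see Example~\ref{ex6.1}.
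\end{Remark}

\section{Operators with constant coefficients}\label{se6}

From now on $j=0$ and $M=k(N-1)$, and we study the set
$$Z(\cL)=\{k\in\Nset:H_k^0(x,y)\equiv0\}.$$
In this section, $\cL=L(\pd_x)\neq\pd_x^N$ has constant coefficients. If $L(z)=z^N+c$, then $H_k^0=(\ka_Nc)^k/k!$ and $Z(\cL)$ is empty. Otherwise, $L(z)-z^N$ has degree $N-1-d$ with $1\leq d\leq N-2$, and the equation $L(z+\sigma)=z^N$ has a solution
$$\sigma(z)=c\,\ep^d\varphi(\ep),\qquad \ep=z^{-1},\quad c\neq0,\quad\varphi\in1+\ep\,\Cset[[\ep]].$$
With $r=x-y$, we have $\om=(1+\sigma'(z))e^{r\sigma(z)}$. Here the value at $r=0$ is found from \eqref{2.2} by the change of variable $z\mapsto z+\sigma(z)$ in the residue.

Let $p=p_{kN-1}$. Differentiating \eqref{3.6}, we get $p(z)-p'(z)=\sum_iB_i(k-1)z^{M-1-i}$. After an integration by parts, the residue in \eqref{3.4} becomes the polynomial
\begin{align}
F_k(r)&=\res_z\left[(p-p')(rz)\,e^{r\sigma(z)}\right]\nonumber\\
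&=\sum_{i,l\geq0}B_i(k-1)\,\frac{c^l\,r^{M-1-i+l}}{l!}\,[\ep^{M-i-dl}]\,\varphi^l.\label{6.1}
\end{align}
Thus $k\in Z(\cL)$ if and only if $F_k=0$. Replacing $\sigma(z)$ by $\sigma(az)/a$ does not affect this condition, so we may take $c=1$.

\begin{Example}\label{ex6.1}
Let $N\geq3$ and $\cL=\pd_x^N+\pd_x$. The heat kernel is infinite by \thref{th5.1}, since $(z^N+z)^{m/N}$ is not a polynomial unless $N\mid m$. Here $d=N-2$, and $\varphi$ is a series in $\ep^{N-1}$. By \eqref{6.1}, the power $r^{M-1+e}$ can occur in $F_k$ only if $M-de$ is a nonnegative multiple of $N-1$. This means that $e=(N-1)a$ with $a\in\Zset$ and $(N-2)a\leq k$. Moreover, $e\geq k$, because $F_k$ is divisible by $r^{kN-1}$ by \thref{th3.1}. Hence
$$H_k^0\equiv0\qquad\text{unless}\qquad(N-2)a\leq k\leq(N-1)a\quad\text{for some }a\in\Nset.$$
These intervals miss $(N-3)+(N-4)+\cdots+1$ positive integers, which proves the lower bound in \eqref{1.4}. In particular, $H_1^0\equiv0$ for every $N\geq4$. Taking $e=k$, we also see that $H_k^0(x,x)=0$ whenever $N-1$ does not divide $k$.
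\end{Example}

\begin{Proposition}\label{pr6.2}
If $\cL\neq\pd_x^N$ has constant coefficients, then $Z(\cL)$ has at most $(N-2)(N-3)$ elements.
\end{Proposition}

\begin{proof}
We show that $|Z(\cL)|\leq d(d-1)$. For $n\geq0$, put $e=(k(N-1)-n)/d$, and define a rational function $\ga_n$ and a polynomial $G_n$ of the variable $k$ by
\begin{equation}\label{6.2}
\ga_n(k)=\sum_{0\leq i\leq n/(d+1)}\frac{B_i(k-1)}{(e+1)_i}\,[\ep^{n-i(d+1)}]\,\varphi^{e+i},\qquad G_n=(e+1)_{\lfloor n/d\rfloor}\,\ga_n.
\end{equation}
If $k\in\Nset$ and $n\equiv M\pmod d$, then \eqref{6.1} gives $G_n(k)=\lfloor M/d\rfloor!\,[r^{M-1+e}]F_k$. So
\begin{equation}\label{6.3}
G_n(k)=0\qquad\text{if }k\in Z(\cL)\text{ and }n\equiv k(N-1)\pmod d.
\end{equation}

{\em Step 1: $G_{\rho(d+1)}$ is not the zero polynomial for $0\leq\rho<d$.} Since $G_0=1$, let $\rho\geq1$, and evaluate at $k=\rho/(N-1)\in(0,1)$. There $e=-\rho$, and only the term $i=\rho$ survives. The substitution $w=2\xi/(1-\xi)$ in \eqref{3.7} shows that this term equals
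$$B_\rho(k-1)=\frac{(k-1)_\rho}{2^\rho}\,[\xi^\rho]\,(1-\xi)\,(1-\xi^2)^{N-2}\prod_{0<l<N/2}\left(1+\xi^2\cot^2\frac{\pi l}{N}\right)^{k-2}.$$
Apart from the factor $1-\xi$, we have here a power series in $-\xi^2$ with positive coefficients. Hence the value is not zero.

{\em Step 2: if $\hbar=1/k$ and $\Gamma(\zeta)=\sum_n\ga_n\zeta^n$, then $\hbar\log\Gamma\in\Cset[[\hbar,\zeta]]$.} Change the variable $\ep$ to $\zeta=\ep\varphi(\ep)^{1/d}$. For any series $f$ we have $[\ep^n](\varphi^{-n/d}f)=[\zeta^n](f\,d\log\ep/d\log\zeta)$. With $\eta=\ep^{d+1}\varphi$, formulas \eqref{3.7} and \eqref{6.2} give
\begin{gather*}
\ga_n=\sum_i\frac{(k-1)_i}{(e+1)_i}\,[\zeta^nw^i]A,\\
A(\zeta,w)=\frac{d\log\ep}{d\log\zeta}\,\varphi^{k(N-1)/d}\,g(w\eta)^{k-2}(1+w\eta)^{N-2}.
\end{gather*}
Clearly, $\hbar\log A\in\zeta\,\Cset[\hbar,w][[\zeta]]$. Next,
\begin{align*}
\frac{(k-1)_i}{(e+1)_i}&=\left(\frac{d}{N-1}\right)^i\prod_{l=1}^i\frac{1+\hbar(l-2)}{1+\hbar(dl-n)/(N-1)}\\
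&=\left(\frac{d}{N-1}\right)^i\exp\sum_{a\geq1}\hbar^a\pi_a(n,i),
\end{align*}
where $\pi_a$ is a polynomial of degree at most $a+1$ without constant term. Thus $\Gamma$ is the value of $e^{\Pi}A$ at $w=d/(N-1)$, where $\Pi=\sum_a\hbar^a\pi_a(\zeta\pd_\zeta,w\pd_w)$. The operator $\hbar\Pi$ is a power series in $\hbar$, $\hbar\zeta\pd_\zeta$ and $\hbar w\pd_w$. Therefore, $\Theta_s=\hbar\log(e^{s\Pi}A)$ satisfies
$$\pd_s\Theta_s=e^{-\Theta_s/\hbar}\,\hbar\Pi\, e^{\Theta_s/\hbar}=\Pi\Theta_s+\cdots,$$
where the omitted terms are at least quadratic in the derivatives of $\Theta_s$ with respect to $\log\zeta$ and $\log w$, and have coefficients in $\Cset[[\hbar]]$. Since $\Theta_s$ is divisible by $\zeta$, the coefficient of $\zeta^n$ in these terms involves only lower coefficients of $\Theta_s$. Also, $\Pi$ multiplies each monomial $\zeta^nw^i$ by an element of $\hbar\Cset[[\hbar]]$. By induction on $n$, no negative powers of $\hbar$ occur in $\Theta_s$. The assertion follows by taking $s=1$.

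{\em Step 3: a Wronskian estimate.} For $0\leq\rho<d$, let $\Gamma_\rho$ be the part of $\Gamma$ with exponents congruent to $\rho$ modulo $d$, and let $\ga_{n_\rho}\zeta^{n_\rho}$ be its lowest nonzero term. By Step 1, this term exists and $\lfloor n_\rho/d\rfloor\leq\rho$.

Consider the Wronskian, with respect to $\zeta\pd_\zeta$, of the $d$ series $\Gamma(\al\zeta)$ with $\al^d=1$. It is a nonzero complex multiple of the Wronskian of the $\Gamma_\rho$. So its lowest coefficient in $\zeta$ is a nonzero complex multiple of $\prod_\rho\ga_{n_\rho}$. On the other hand, by Step 2 it belongs to
$$\hbar^{-\binom d2}\,\Cset[[\hbar,\zeta]]\cdot\prod_\al\Gamma(\al\zeta),$$
and the last product is $1+O(\zeta)$. Hence $\prod_\rho\ga_{n_\rho}=O(k^{\binom d2})$ as $k\to\infty$. The nonzero polynomial $\prod_\rho G_{n_\rho}$ therefore has degree at most $\binom d2+\sum_\rho\rho=d(d-1)$. By \eqref{6.3}, it vanishes on $Z(\cL)$.
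\end{proof}

\section{Vanishing of finitely many Hadamard's coefficients}\label{se7}

\begin{Theorem}\label{th7.1}
For an operator $\cL$ of the form \eqref{1.1}, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The heat kernel is finite.
\item $H_k^0(x,y)\equiv0$ for more than $(N-2)^2$ values of $k$.
\end{enumerate}
\end{Theorem}

We first record some operations which preserve the identity \eqref{3.5}. Replacing $\cL$ by $(-1)^N\cL^*$ turns $\om(x,y,z)$ into $\om(y,x,-z)$, so it changes neither $Z(\cL)$ nor the finiteness of the heat kernel. If the coefficients are holomorphic, then by \eqref{2.1} the identity survives analytic continuation and locally uniform limits of the coefficients. It also survives the substitution
\begin{equation}\label{7.1}
u_{N-i}(x)\mapsto a^iu_{N-i}(ax+b),\qquad 2\leq i\leq N,
\end{equation}
which turns $\om(x,y,z)$ into $\om(ax+b,ay+b,z/a)$.

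We say that $\cL$ is {\em regular at infinity} if its coefficients are rational and $u_{N-i}=O(x^{-i})$ as $x\to\infty$. The next lemma is a rescaling argument of the type familiar from Zalcman's work on normal families \cite{Za}.

\begin{Lemma}\label{le7.2}
If $Z(\cL)$ is not empty, then either $\cL$ is regular at infinity, or $Z(\cL)\subset Z(\tilde\cL)$ for some operator $\tilde\cL\neq\pd_x^N$ with constant coefficients.
\end{Lemma}

\begin{proof}
The coefficients are rational by Corollary~\ref{co3.2}. If $\cL$ is not regular at infinity, then $\delta=\max_i(\deg u_{N-i})/i>-1$. Apply \eqref{7.1} with $a=b^{-\delta}$, and let $b\to+\infty$. Since $a/b\to0$, the coefficients converge locally uniformly to constants, not all of which are zero.
\end{proof}

Let $\cL$ be regular at infinity. By induction, \eqref{2.1} has a unique solution for which $\psi_n$ is holomorphic near $\infty$ and $\psi_n=O(x^{-n})$. We use this normalization from now on. Since $\psi_n^*$ is a differential polynomial of weight $n$ in the $\psi_i$, it has the same properties. We put
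\begin{equation}\label{7.2}
a_n=\lim_{x\to\infty}x^n\psi_n(x),\quad c_n=\lim_{y\to\infty}(-y)^n\psi_n^*(y),\quad\Lambda_s(k)=\sum_{l=0}^sc_lB_{s-l}(k).
\end{equation}

\begin{Lemma}\label{le7.3}
Suppose that $\cL$ is regular at infinity and that its heat kernel is infinite.
\begin{enumerate}[\rm(i)]
\item No $N-1$ consecutive functions $\psi_n$ are identically zero.
\item Let $k\in Z(\cL)$, and let $M-s$ be the largest index $n\leq M$ with $\psi_n\not\equiv0$. Then $1\leq s\leq N-2$ and $\Lambda_s(k)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $N-1$ consecutive $\psi_n$ vanish, then so do all later ones, by \eqref{2.1} and the normalization. For large $n$, the operator $\cV=S\pd_x^n$ is then a monic differential operator with $\cL\cV=\cV\pd_x^N$. Its kernel is invariant under $\pd_x^N$, so it consists of exponential polynomials. Since $\infty$ is a regular singular point of $\cV$, these have polynomial growth and must be polynomials. By \thref{th2.1} the heat kernel is finite, a contradiction. This proves (i), and it shows that $s\leq N-2$ in (ii).

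For $k\in Z(\cL)$, the identity \eqref{3.5} holds for all large $x$ and $y$, and it reads
\begin{equation}\label{7.3}
\sum_{1\leq i+l\leq M}B_{M-i-l}(k)\,(x-y)^{i+l}\,\psi_i(x)\psi_l^*(y)=0.
\end{equation}
Let $y\to\infty$ with $x$ fixed. The terms containing $\psi_i$ are $O(y^i)$, so the coefficient of $(-y)^{M-s}$ is $\Lambda_s(k)\psi_{M-s}(x)$. Hence $\Lambda_s(k)=0$, and $s\neq0$ because $\Lambda_0=1$.
\end{proof}

\begin{proof}[Proof of \thref{th7.1}]
Only (ii)$\Rightarrow$(i) needs proof. Suppose that the heat kernel is infinite; we show that $|Z(\cL)|\leq(N-2)^2$. By \leref{le7.2} and Proposition~\ref{pr6.2}, we may assume that $\cL$ is regular at infinity. By \leref{le7.3}, every $k\in Z(\cL)$ is then a root of one of the polynomials $\Lambda_1,\dots,\Lambda_{N-2}$.

The polynomial $\Lambda_s$ has degree $2s$, and its two leading coefficients are those of $B_s$. We have
$$\log g(w)=\frac{N-1}{2}\,w+\frac{(N-1)(N-5)}{24}\,w^2+\cdots,$$
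so \eqref{3.7} shows that the sum of the numbers $k-1$, taken over the $2s$ roots $k$ of $\Lambda_s$, equals
$$-\frac{s(s+1)}{2}-\frac{2s(N-2)}{N-1}-\frac{s(s-1)(N-5)}{6(N-1)}<0.$$
Thus at most $2s-1$ of the roots are positive integers, and
\begin{equation*}
|Z(\cL)|\leq\sum_{s=1}^{N-2}(2s-1)=(N-2)^2.\qedhere
\end{equation*}
\end{proof}

\section{Operators of order three and four}\label{se8}

For $N=2$, \thref{th7.1} gives $\nu_2=0$, in agreement with \cite{I07}. We now show that the lower bound in \eqref{1.4} is also exact for $N=3$ and $N=4$. By \eqref{2.1} and \eqref{2.2}, we have $\psi_1^*=-\psi_1$ and $\psi_2+\psi_1\psi_1^*+\psi_2^*=u_{N-2}/N=-\psi_1'$. So if $\cL$ is regular at infinity and $q=-a_1$, the constants in \eqref{7.2} satisfy
\begin{equation}\label{8.1}
a_1=c_1=-q,\qquad a_2+c_2=q^2-q,\qquad\lim_{x\to\infty}x^2u_{N-2}(x)=-Nq.
\end{equation}

\begin{Theorem}\label{th8.1}
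For $\cL=\pd_x^3+u_1(x)\pd_x+u_0(x)$ and $k\in\Nset$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $H_k^0(x,y)\equiv0$.
\item $\cL=\cL_W$ for some $W\in\Gr_0^{(3)}$ with $h(W)<3k-1$.
\end{enumerate}
In particular, the vanishing of any one coefficient $H_k^0$ makes the heat kernel finite.
\end{Theorem}

\begin{proof}
In view of Theorems \ref{th2.1} and \ref{th4.1}, we only need to prove the last statement.

{\em Step 1: homogeneous operators.} We claim that if $\pd_x^3-3qx^{-2}\pd_x+\ga x^{-3}$ satisfies (i), then it equals $\cL_W$ for a monomial space $W=W_\Si$ with $h(W)<3k-1$. The indicial polynomial of this operator is $\chi(\be)=\be(\be-1)(\be-2)-3q\be+\ga$. We have $\psi_n=a_nx^{-n}$, and \eqref{2.1} becomes
$$3na_n=3\left(n(n-1)-q\right)a_{n-1}+\chi(2-n)\,a_{n-2}.$$
Give $q$ degree $1$ and $\ga$ degree $2$. Then $a_n$ has degree $n$, with leading part $[\ep^n]\exp(-q\ep+\ga\ep^2/6)$. The same computation for the negative of the adjoint operator, in which $\ga$ is replaced by $6q-\ga$, shows that the leading part of $\om_n$ is
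$$[\ep^n]\exp\left(-q(x^{-1}-y^{-1})\ep+\ga(x^{-2}-y^{-2})\ep^2/6\right).$$
By \eqref{3.4}, $H_k^0$ is a polynomial of degree $2k$ in $q$ and $\ga$. The coefficient of $q^{2k-2l}\ga^l$ in it is a nonzero multiple of
$$(x-y)^{-k}(x^{-1}-y^{-1})^{2k-l}(x^{-1}+y^{-1})^l,\qquad 0\leq l\leq k.$$
These functions are linearly independent. Hence the ideal of $\Cset[q,\ga]$ generated by the values of $H_k^0$ contains, for each $l$, a polynomial $q^{2k-2l}\ga^l+(\text{terms of lower degree})$. The quotient is then spanned by the $k(k+1)$ monomials of degree less than $2k$. So at most $k(k+1)$ pairs $(q,\ga)$ satisfy (i).

On the other hand, each $W_\Si\in\Gr_0^{(3)}$ gives a homogeneous operator. Its wave function is $\Phi_\Si(-xz)$, so the roots $\be_1<\be_2<\be_3$ of $\chi$ are the least elements of $\Si$ in the three classes modulo $3$. Also, $h(W_\Si)=\be_3-\be_1-3$. Every admissible set has exactly one translate which defines a point of $\Gr_0^{(3)}$. Up to translation, the triples with $h<3k-1$ are $\{0,3i+1,3l+2\}$ with $0\leq i\leq k$ and $0\leq l<k$. They give $k(k+1)$ distinct operators, all of which satisfy (i) by \thref{th4.1}. This proves the claim.

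{\em Step 2: the general case.} Suppose that $k\in Z(\cL)$ and that the heat kernel is infinite. By \leref{le7.2} and Proposition~\ref{pr6.2}, $\cL$ is regular at infinity. With $J=2k-1$, \leref{le7.3} and \eqref{8.1} give
$$\psi_{J+1}=0,\qquad\psi_J\not\equiv0,\qquad q=B_1(k)=k^2.$$
Apply \eqref{7.1} with $b=0$ and $a\to\infty$. The limit is a homogeneous operator satisfying (i), with wave function $\sum_na_n(xz)^{-n}e^{xz}$. Let $\Si$ be the set provided by Step 1, and put $\delta=\be_2-\be_1$ and $\delta'=\be_3-\be_2$. Then $\delta+\delta'\leq3k+1$, and Vieta's formulas for $\chi$ give
$$(\delta+\delta')^2-\delta\delta'=9q+3=9k^2+3.$$
So $\delta+\delta'=3k+1$ and $\{\delta,\delta'\}=\{3k-1,2\}$. Passing to $-\cL^*$ interchanges $\delta$ and $\delta'$, so we may assume that $(\be_1,\be_2,\be_3)=(1-2k,k,k+2)$. Then $\min\Si=-J$ and $1-J\notin\Si$, which means that $a_J\neq0$ and $a_{J-1}=-a_J$.

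Write $\psi_1^*(y)=k^2y^{-1}+\al y^{-2}+\cdots$. The coefficient of $(-y)^{J-1}$ in \eqref{7.3} gives
$$\Lambda_2(k)\,\psi_{J-1}(x)=(k^2x-\al)\,\psi_J(x).$$
Hence $\psi_{J-1}/\psi_J$ is a polynomial of degree one, and its leading coefficient is $a_{J-1}/a_J=-1$. Thus $\psi_{J-1}=(c-x)\psi_J$ for a constant $c$. Equation \eqref{2.1} with $n=J+1$ now reads
$$0=[\cL,x]\psi_J+\cL\psi_{J-1}=(c-x)\,\cL\psi_J.$$
So $\cL\psi_J=0$, and \eqref{2.1} with $n=J+2$ gives $\psi_{J+2}=0$. Since also $\psi_{J+1}=0$, this contradicts \leref{le7.3}(i).
\end{proof}

\begin{Theorem}\label{th8.2}
If $N=4$ and $H_k^0(x,y)\equiv0$ for two values of $k$, then the heat kernel is finite. One value is not enough.
\end{Theorem}

\begin{proof}
The second statement is contained in Example~\ref{ex6.1}. For the first, we show that $|Z(\cL)|\leq1$ if the heat kernel is infinite. By \leref{le7.2}, there are two cases to consider.

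Suppose that $\cL\neq\pd_x^4$ has constant coefficients. By the proof of Proposition~\ref{pr6.2}, $Z(\cL)$ is empty unless $d=2$. In that case \eqref{6.3} and $G_0=1$ show that every $k\in Z(\cL)$ is odd and is a root of $G_1$ and $G_3$. If $u_0\neq0$, then $\varphi'(0)\neq0$, and $G_1=\varphi'(0)(3k-1)/2$ has no integer root. If $u_0=0$, then $\varphi=1-\ep^3/2+\cdots$ and $G_3=(k-1)(3k-5)/8$. So $Z(\cL)\subset\{1\}$.

Suppose now that $\cL$ is regular at infinity, and let $k\in Z(\cL)$. For $N=4$,
$$B_1(k)=\frac{k(3k+1)}{2},\qquad B_2(k)=\frac{k(k+1)(9k^2+5k-6)}{8}.$$
We apply \leref{le7.3} to $\cL$ and to $\cL^*$, for which the roles of $a_n$ and $c_n$ are interchanged. Either $q=B_1(k)$, or both $B_2(k)-qB_1(k)+c_2$ and $B_2(k)-qB_1(k)+a_2$ vanish. In the latter case, adding the two equations and using \eqref{8.1} gives
$$\left(q-B_1(k)-\frac12\right)^2=\frac{1+8k+8k^2-8k^3}{4},$$
and the right-hand side is negative for $k\geq2$. Thus $\re\,q\in\{1,2,4\}$ if $k=1$, and $\re\,q\in\{B_1(k),B_1(k)+\frac12\}$ if $k\geq2$. These sets are pairwise disjoint, so $q$ determines $k$.
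\end{proof}

\end{document}
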